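\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\bJ}{\mathsf J}
\title{Support enumerators of the six-element crown\\ and of rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We disprove the conjecture of Athanasiadis and Chapoton that the support enumerator of every preorder polytope is the $h$-polynomial of a flag simplicial polytope. The conjecture fails in each dimension $n\ge6$. A count by ideal excess shows that the six-element crown has $\gamma$-polynomial $1+6t+9t^2+t^3$, and we prove that no flag homology sphere, of any dimension, has this $\gamma$-polynomial. The proof combines a decomposition along equators with a count of triangles in the graph of missing edges. We also settle the real-rootedness question for Chapoton's arbors. A shift of the slack variable expresses the enumerator of a rooted tree through products and one Motzkin transfer operator. Trees of height at most two have only real zeros, whereas a tree of height three on $42$ elements has nonreal zeros. The zeros arising from all rooted trees are dense in the complex plane.
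\end{abstract}

\section{Introduction}

All posets and simplicial complexes in this paper are finite, and $\NN$ contains $0$. The preorder polytope of a poset $P$ is
\[
 \mathcal Q_P=\Bigl\{\mathbf a\in\mathbb R_{\ge0}^{P}:
 \sum_{e\in I}a_e\le |I|\text{ for all order ideals }I\text{ of }P\Bigr\},
\]
and its support enumerator is
\[
 H_P(z)=\sum_{\mathbf a\in \mathcal Q_P\cap\ZZ^{P}}z^{|\supp(\mathbf a)|},
\]
where $\supp(\mathbf a)$ is the set of nonzero coordinates. Chapoton~\cite{Cha} introduced these objects for arbors, which are rooted trees on the blocks of a set partition. Athanasiadis and Chapoton~\cite{AC} extended them to all preorders.

In~\cite[Conjectures 5.1--5.4]{AC}, the enumerator of a preorder of size $n$ was predicted to be $\gamma$-positive, real-rooted, invariant under duality, and equal to the $h$-polynomial of an $n$-dimensional simplicial polytope. The strongest form of the last prediction, \cite[Conjecture 5.1(d)]{AC}, requires the polytope to be \emph{flag}: every minimal nonface has two elements. The motivating examples are the simplicial associahedra of types A and B.

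Dai, Hou, Liu, Thawinrak, and Wang~\cite[Theorem 1.3]{DHLTW} established the duality. Zhong~\cite[Theorem 1]{ZhGamma} and Thawinrak~\cite{Tha} proved $\gamma$-positivity. Thawinrak also obtained a simplicial polytope from the $g$-theorem. He disproved real-rootedness for general preorders by realizing enumerators attached to bipartite graphs as $\gamma$-polynomials. These results leave the flag conjecture open. To our knowledge, real-rootedness has also remained undecided in the original setting of arbors.

Labb\'e and Nevo~\cite{LN} bounded the $\gamma$-vectors of flag homology spheres independently of the dimension, by studying vertices that lie on few missing edges. Their work is the closest to our treatment of flag spheres. Nevo and Petersen~\cite{NP} asked whether such a $\gamma$-vector is always the $f$-vector of a flag complex. This question suggests where to look for a counterexample, but our proof does not assume an answer to it.

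We answer the flag question and the arbor question in the negative.

Our enumeration follows the method that Zhong~\cite[Sections 2 and 5]{Zh} used for two-row grids and combs. The ideal inequalities are encoded by an excess or a slack, and the substitution $X=1+u$ in the slack variable makes the transfer operator tridiagonal. This substitution respects products, so it applies to a branching poset as well as to a chain. When a tree has many equal branches, the lowering part of the operator dominates. The limit is a truncated binomial sum, and this is the source of the nonreal zeros.

The obstruction to flagness needs a separate argument. The $\gamma$-vector of a flag sphere determines the number of missing edges and relates their triangles to the vertex degrees (Lemma~\ref{lem:counts}). A vertex of small degree expresses the $\gamma$-polynomial in terms of smaller spheres (Lemma~\ref{lem:decomp}). For the polynomial coming from the crown, the resulting conditions are inconsistent.

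If $h$ satisfies $h(z)=z^dh(1/z)$, its $\gamma$-polynomial is defined by
\begin{equation}\label{eq:gamma}
 h(z)=(1+z)^d\gamma(t),\qquad t=\frac{z}{(1+z)^2}.
\end{equation}
We write $\Gamma_P$ for the $\gamma$-polynomial of $H_P$, with $d=|P|$. The crown $\Cr$ has elements $e_1,e_2,e_3,f_1,f_2,f_3$ and relations $e_i<f_j$ for $i\ne j$. For $n\ge6$, let $P_n$ be the disjoint union of $\Cr$ and an antichain of size $n-6$.

\begin{theorem}\label{thm:flag}
For every $n\ge6$, the polynomial
\begin{equation}\label{eq:Hcrown}
 H_{P_n}(z)=(1+z)^{n-6}\bigl(1+12z+48z^2+75z^3+48z^4+12z^5+z^6\bigr)
\end{equation}
is not the $h$-polynomial of a flag simplicial polytope. Hence \cite[Conjecture 5.1(d)]{AC} is false.
\end{theorem}

The reason is topological and does not involve convexity.

\begin{theorem}\label{thm:sphere}
No flag homology sphere, of any dimension, has $\gamma$-polynomial
\[
 p(t)=1+6t+9t^2+t^3.
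\]
\end{theorem}

We regard a rooted tree as a poset whose maximum is the root. These are the arbors with singleton blocks. The height is the largest distance from the root to a leaf.

\begin{theorem}\label{thm:trees}
The support enumerators of rooted trees have the following properties.
\begin{enumerate}
\item[(a)] If $T$ has height at most two, all zeros of $H_T$ are real.
\item[(b)] There is a tree $T$ of height three on $42$ elements for which $H_T$ has a nonreal zero.
\item[(c)] As $T$ ranges over all rooted trees, the zeros of $H_T$ form a dense subset of $\CC$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:excess} computes the enumerators. Section~\ref{sec:equators} collects the tools for flag spheres, and Section~\ref{sec:obstruction} uses them to prove Theorems~\ref{thm:flag} and~\ref{thm:sphere}. Theorem~\ref{thm:trees} is the subject of Section~\ref{sec:zeros}.

\section{Ideal excess and the shifted transfer operator}\label{sec:excess}

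As in~\cite{Zh}, the excess of $\mathbf a\in\NN^P$ on an ideal $I$ is $\sum_{e\in I}a_e-|I|$. The vector lies in $\mathcal Q_P$ exactly when no ideal has positive excess. The expansions in this section can also be obtained from~\cite[Theorem 1]{ZhGamma}. We derive them directly in the form needed later.

\begin{lemma}\label{lem:crown}
We have $\Gamma_{\Cr}=p$.
\end{lemma}

\begin{proof}
The coordinates at $e_1,e_2,e_3$ must lie in $\{0,1\}$. Let $Z$ be the set of minimal elements with coordinate $0$, and put $c_j=\max(a_{f_j}-1,0)$. The excess of an ideal does not decrease if we delete each $f_j$ with $c_j=0$ and then each $e_i$ that lies below no remaining $f_j$. Therefore $\mathbf a\in\mathcal Q_{\Cr}$ if and only if
\[
 \sum_{j\in J}c_j\le\bigl|\{e\in Z:e<f_j\text{ for some }j\in J\}\bigr|
 \qquad(J\subseteq\{1,2,3\}).
\]
Put $y=1+z$. The value $c_j=0$ has support weight $y$, and each positive value has weight $z$. Up to symmetry, there are four cases.
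\[
\begin{array}{lll}
\toprule
Z&\text{conditions on }(c_1,c_2,c_3)&\text{total weight}\\
\midrule
\varnothing&c_1=c_2=c_3=0&y^3\\
\{e_1\}&c_1=0,\ \ c_2+c_3\le1&y^3+2zy^2\\
\{e_1,e_2\}&c_1,c_2\le1,\ \ c_1+c_2+c_3\le2&y^3+4zy^2+3z^2y\\
\{e_1,e_2,e_3\}&c_1,c_2,c_3\le2,\ \ c_1+c_2+c_3\le3&y^3+6zy^2+9z^2y+z^3\\
\bottomrule
\end{array}
\]
The choices at the minimal elements multiply the rows by $z^3,3z^2,3z,1$. Their sum is $y^6+6zy^4+9z^2y^2+z^3$.
\end{proof}

For trees we record the slack $|P|-\sum_ea_e$ of the full ideal. Define
\[
 S_P(X)=\sum_{\mathbf a\in\mathcal Q_P\cap\ZZ^P}z^{|\supp(\mathbf a)|}X^{|P|-\sum_ea_e},
 \qquad
 \Phi_P(u)=\frac{S_P\bigl(1+(1+z)u\bigr)}{(1+z)^{|P|}}.
\]
With $t$ as in~\eqref{eq:gamma}, let
\[
 (L\Phi)(u)=\frac{\Phi(u)-\Phi(0)}{u},\qquad \bJ\Phi=(1+u)\Phi+tL\Phi.
\]
Write $P^+$ for $P$ with a new maximum. The second identity below is a rescaling of the conjugation in~\cite[Section 2]{Zh}.

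\begin{lemma}\label{lem:transfer}
We have $\Phi_\varnothing=1$ and
\[
 \Phi_{P\sqcup P'}=\Phi_P\Phi_{P'},\qquad \Phi_{P^+}=\bJ\Phi_P.
\]
In particular, every rooted tree $T$ satisfies $\Phi_T\in\NN[t,u]$ and $\Gamma_T(t)=\Phi_T(0)$.
\end{lemma}

\begin{proof}
The polytope of a disjoint union is a product, and slacks add. The only ideal of $P^+$ that is not an ideal of $P$ is $P^+$ itself. A point of slack $r$ can thus be extended by any coordinate $c\in\{0,\ldots,r+1\}$, and its slack becomes $r+1-c$. This replaces $X^r$ by $X^{r+1}+z(1+X+\cdots+X^r)$, so
\[
 S_{P^+}(X)=(X+z)S_P(X)+z\,\frac{S_P(X)-S_P(1)}{X-1}.
\]
Now set $X=1+(1+z)u$ and divide by $(1+z)^{|P|+1}$. The last assertion follows by induction and from $H_T=S_T(1)$.
\end{proof}

For example, the star with $k$ leaves has $\Phi=\bJ(1+u)^k$, and
\begin{equation}\label{eq:star}
 [u^j]\,\bJ(1+u)^k=\binom{k+1}{j}+t\binom{k}{j+1}.
\end{equation}

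\section{Equators and missing-edge graphs}\label{sec:equators}

A simplicial complex is a homology sphere of dimension $d-1$ if the link of each face $\sigma$, including the empty face, has dimension $d-1-|\sigma|$ and the rational homology of a sphere of that dimension. From now on, \emph{sphere} means flag homology sphere. We use the following standard facts. Links and join factors of spheres are spheres. Each face of size $d-1$ lies in exactly two facets. A nonzero top-dimensional cycle involves every facet. Alexander duality holds for complementary induced subcomplexes, and the $h$-polynomial is palindromic.

For a sphere $\Delta$, put $d(\Delta)=\dim\Delta+1$, and let $\gamma_\Delta=\sum_j\gamma_j(\Delta)t^j$ be its $\gamma$-polynomial. It has degree at most $d(\Delta)/2$ and is multiplicative under joins. In terms of faces, \eqref{eq:gamma} reads
\begin{equation}\label{eq:f}
 f_\Delta(x):=\sum_{\sigma\in\Delta}x^{|\sigma|}
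 =(1+2x)^{d(\Delta)}\,\gamma_\Delta\!\left(\frac{x(1+x)}{(1+2x)^2}\right).
\end{equation}

Let $G(\Delta)$ be the graph on the vertex set $V(\Delta)$ whose edges are the two-element nonfaces. The faces of $\Delta$ are the independent sets of this graph. \emph{The words edge, adjacent, neighbor, degree, and triangle always refer to $G(\Delta)$.} If $N(v)$ is the set of neighbors of $v$, the graph of $\lk v$ is obtained by deleting $v$ and $N(v)$. Let $n(\Delta)$, $e(\Delta)$, and $\tau(\Delta)$ count the vertices, edges, and triangles, and put
\[
 Q(\Delta)=\frac12\sum_{v}(\deg v-2)(\deg v-3)\ge0.
\]

\begin{lemma}\label{lem:counts}
For a sphere with $\gamma_1=\ell$, we have $n=2d+\ell$ and
\begin{align}
 e&=d+\frac{\ell(\ell+5)}2-\gamma_2,\label{eq:edges}\\
 \tau&=Q-n+\frac{\ell(16-\ell^2)}3+\ell\gamma_2-\gamma_3.\label{eq:triangles}
\end{align}
\end{lemma}

\begin{proof}
Put $W=\sum_v\binom{\deg v}2=Q+4e-3n$. Inclusion--exclusion gives
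$f_\Delta=(1+x)^n-ex^2(1+x)^{n-2}+(W-\tau)x^3+O(x^4)$, so
\[
 \log f_\Delta=nx-\Bigl(\frac n2+e\Bigr)x^2+\Bigl(\frac n3+2e+W-\tau\Bigr)x^3+O(x^4).
\]
We also have $\log\gamma_\Delta=\ell t-\pi_2t^2/2+\pi_3t^3/3+O(t^4)$, where $\pi_2=\ell^2-2\gamma_2$ and $\pi_3=\ell^3-3\ell\gamma_2+3\gamma_3$. The argument of $\gamma_\Delta$ in~\eqref{eq:f} is $x-3x^2+8x^3+O(x^4)$. Hence
\[
 \log f_\Delta=(2d+\ell)x-\Bigl(2d+3\ell+\frac{\pi_2}2\Bigr)x^2
 +\Bigl(\frac{8d}3+8\ell+3\pi_2+\frac{\pi_3}3\Bigr)x^3+O(x^4).
\]
The three identities follow by comparing coefficients.
\end{proof}

An \emph{equator} of $\Delta$ is an induced subcomplex that is a sphere of dimension one less; see~\cite{LN,CN}. By Alexander duality, the subcomplex induced on the vertices outside an equator has exactly two connected components. We call their vertex sets the \emph{sides}. The next lemma is well known.

\begin{lemma}\label{lem:sides}
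Let $E$ be an equator of $\Delta$.
\begin{enumerate}
\item[(a)] The two sides together have $\gamma_1(\Delta)-\gamma_1(E)+2$ vertices.
\item[(b)] For each facet $F$ of $E$, each side contains exactly one vertex $v$ with $F\cup\{v\}\in\Delta$.
\item[(c)] If $\{v\}$ is a side, then $E=\lk v$. Conversely, each $\lk v$ is an equator with sides $\{v\}$ and $N(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $n=2d+\gamma_1$. Every facet of $\Delta$ meets exactly one side. Restrict a fundamental cycle of $\Delta$ to the facets meeting a given side. The boundary of this chain is a nonzero cycle supported on $E$, so it involves every facet of $E$. This proves (b), which implies the first statement of (c). For the second, $\{v\}$ is a component of the subcomplex induced on $\{v\}\cup N(v)$.
\end{proof}

Several consequences will be used without further comment. Each $N(v)$ is nonempty and induces a connected subcomplex of $\Delta$. In particular, the vertices of a triangle have degree at least three. We have
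\begin{equation}\label{eq:link}
 \gamma_1(\lk v)=\gamma_1(\Delta)+1-\deg v,
\end{equation}
and $\gamma_1\ge0$ follows by induction on the dimension. An equator satisfies $\gamma_1(E)\le\gamma_1(\Delta)$. In the case of equality, $\Delta$ is the suspension of $E$ and $\gamma_E=\gamma_\Delta$. Finally, the neighbor of a vertex of degree one also has degree one. Such vertices therefore come in pairs, and deleting a pair leaves a sphere with the same $\gamma$-polynomial.

The following formula extends the one for a vertex of degree two in~\cite{LN}, which rests on Gal's formula for edge subdivisions~\cite{Gal}.

\begin{lemma}\label{lem:decomp}
Let $E$ be an equator of $\Delta$ whose sides have at most three vertices each. Then
\begin{equation}\label{eq:decomp}
 \gamma_\Delta=\gamma_E+t\sum_{|\alpha|=2}\gamma_{\lk\alpha}-t\sum_{|\beta|=3}\gamma_{\lk\beta},
\end{equation}
where $\alpha$ and $\beta$ range over faces of $\Delta$ contained in a side. If there is no such $\beta$, then each $\lk\alpha$ is an equator of $E$.
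\end{lemma}

\begin{proof}
Fix $\sigma\in E$. Then $\lk_E\sigma$ is an equator of $\lk_\Delta\sigma$. By Lemma~\ref{lem:sides}(b), both sides of $E$ meet $V(\lk_\Delta\sigma)$, so the two intersections are the sides of $\lk_E\sigma$. Each induces a connected flag complex on at most three vertices, which has Euler characteristic $1$. If this complex has $i$ faces of size two and $j$ of size three, its nonempty faces are enumerated by $x+ix(1+x)+j(x^3-x)$. Summing over $\sigma$ gives
\[
 f_\Delta=(1+2x)f_E+x(1+x)\sum_\alpha f_{E\cap\lk\alpha}+(x^3-x)\sum_\beta f_{\lk\beta}.
\]
If $\alpha$ lies in no $\beta$, then $\lk\alpha\subseteq E$, which proves the last assertion. If $\alpha\subset\beta$, then $f_{E\cap\lk\alpha}=f_{\lk\alpha}-xf_{\lk\beta}$. Thus
\[
 f_\Delta=(1+2x)f_E+x(1+x)\Bigl(\sum_\alpha f_{\lk\alpha}-(1+2x)\sum_\beta f_{\lk\beta}\Bigr),
\]
and~\eqref{eq:f} turns this into~\eqref{eq:decomp}.
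\end{proof}

In particular, a vertex $v$ of degree two gives
\begin{equation}\label{eq:degtwo}
 \gamma_\Delta=\gamma_{\lk v}+t\gamma_{E'},\qquad
 E'=\lk N(v)\text{ an equator of }\lk v.
\end{equation}

Gal~\cite{Gal} used the zero nearest the origin to constrain flag spheres. We need the version below. The monotonicity argument in its proof is classical for independence polynomials; see~\cite{SS}.

\begin{lemma}\label{lem:root}
If $\gamma_1(\Delta)>0$, then $\gamma_\Delta$ has a zero in $[-1,0)$.
\end{lemma}

\begin{proof}
Since $n>2d$, the graph is not a perfect matching, so some vertex $v$ has degree at least two. We claim that some link is a polygon with $m\ge5$ vertices. This is clear for $d=2$. For $d\ge3$ it suffices, by induction, to find a vertex $w$ of $\lk v$ such that $v$ has degree at least two in $\lk w$. If there is none, each vertex of $\lk v$ forms a face with exactly one $v'\in N(v)$. By Lemma~\ref{lem:sides}(b), $v'$ is constant on each facet of the connected complex $\lk v$, and hence on all of it. Then $\lk v\subseteq\lk v'$. These spheres have equal dimension, so they coincide. Their sides are $\{v\}$ and $\{v'\}$, contrary to $\deg v\ge2$.

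The polygon is an induced subcomplex with $\gamma$-polynomial $1+(m-4)t$. The substitution in~\eqref{eq:f} maps $(-1/2,0)$ increasingly onto $(-\infty,0)$. Let $x_0\in(-1/2,0)$ correspond to $t=-1/(m-4)$, and let $x_1\in[x_0,0)$ be the largest real number at which the $f$-polynomial of some induced subcomplex vanishes. All induced subcomplexes $\Sigma$ have $f_\Sigma(x_1)\ge0$. The identity $f_\Sigma=f_{\Sigma-w}+xf_{\lk_\Sigma w}$ then shows that adding a vertex cannot increase the value at $x_1$. Hence $f_\Delta(x_1)=0$, and $x_1$ corresponds to a zero of $\gamma_\Delta$ in $[-1,0)$.
\end{proof}

We quote the following part of the main result of Labb\'e and Nevo~\cite{LN}. A flag homology sphere with $\gamma_1=\ell$ satisfies
\begin{equation}\label{eq:LN}
 \gamma_j=0\quad(j>\ell),\qquad \gamma_\ell\in\{0,1\},\qquad \gamma_{\ell-1}\in\{0,1,2,\ell\}.
\end{equation}

\begin{lemma}\label{lem:list}
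If $\gamma_1(\Delta)\le3$, then $\gamma_\Delta$ is one of
\[
 1,\quad 1+t,\quad 1+2t,\quad (1+t)^2,\quad 1+3t,\quad 1+3t+t^2,\quad (1+t)(1+2t),\quad (1+t)^3.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:root} excludes $1+3t+3t^2$. By~\eqref{eq:LN}, it remains to treat $\gamma_1=3$ and $\gamma_3=1$. Delete the vertices of degree one. Since $d\ge6$, we have $n\ge15$, and~\eqref{eq:edges} gives $2e\le n+21<3n$. Some vertex $v$ therefore has degree two, and $\gamma_1(\lk v)=2$. In~\eqref{eq:degtwo} we must have $\gamma_2(E')=1$, so $\gamma_1(E')=2$. Thus $\gamma_{\lk v}=\gamma_{E'}=(1+t)^2$ and $\gamma_\Delta=(1+t)^3$.
\end{proof}

\section{The flag obstruction}\label{sec:obstruction}

We first exclude two local configurations from a sphere with $\gamma$-polynomial $p$. A count of triangles then finishes the proof.

\begin{lemma}\label{lem:four}
If $M$ is a sphere with $\gamma_1(M)=4$ and $M'$ is an equator of $M$, then
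$(1+t)\gamma_M+t\gamma_{M'}\ne p$.
\end{lemma}

\begin{proof}
Equality would give $\gamma_{M'}(-1)=-p(-1)=-3$. The polynomials in Lemma~\ref{lem:list} are all at least $-2$ at $t=-1$. Hence $\gamma_1(M')=4$ and $p=(1+2t)\gamma_M$. But $p(-1/2)=1/8$.
\end{proof}

\begin{lemma}\label{lem:two}
A sphere with $\gamma$-polynomial $p$ has no vertex of degree two.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is the link of such a vertex. By~\eqref{eq:degtwo},
\[
 p=\gamma_\Lambda+t\gamma_E,\qquad \gamma_1(\Lambda)=5,
\]
for an equator $E$ of $\Lambda$. If $\gamma_1(E)=5$, then $1+t$ divides $p$, which is false. If $\gamma_1(E)=4$, the sides have sizes one and two, so $\gamma_\Lambda=\gamma_E+t\gamma_{E'}$ for an equator $E'$ of $E$. This contradicts Lemma~\ref{lem:four}. Thus $\gamma_E$ appears in Lemma~\ref{lem:list}.

By Lemma~\ref{lem:root}, the polynomial $\gamma_\Lambda(-s)=p(-s)+s\gamma_E(-s)$ vanishes somewhere on $(0,1]$. Suppose that $\gamma_E$ is neither $1+3t$ nor $1+3t+t^2$. Then either $\gamma_E(-s)=1-2s$, or $\gamma_E(-s)\ge(1-s)(1-2s)$ on $(0,1]$. In both cases,
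\[
 \gamma_\Lambda(-s)\ge(1-2s)(1-3s)+s^2\min(s,1-s)\qquad(0<s\le1).
\]
The right side is positive outside $[1/3,1/2]$. On that interval it exceeds $1-5s+25s^2/4\ge0$. This is a contradiction, so
\begin{equation}\label{eq:eps}
 \gamma_E=1+3t+\varepsilon t^2,\qquad
 \gamma_\Lambda=1+5t+6t^2+(1-\varepsilon)t^3,\qquad \varepsilon\in\{0,1\}.
\end{equation}

The sides of $E$ have four vertices in total. Assume first that neither side is a face of size three. Lemma~\ref{lem:decomp} gives $\gamma_\Lambda=\gamma_E+t(\gamma_{E'}+\gamma_{E''})$ for equators $E',E''$ of $E$, and $\gamma_1(E')+\gamma_1(E'')=6-\varepsilon$. If $\varepsilon=0$, both equators have $\gamma$-polynomial $\gamma_E$, so $\gamma_3(\Lambda)=0$. If $\varepsilon=1$, one of them does, and Lemma~\ref{lem:list} gives $\gamma_3(\Lambda)\ge1$. Both conclusions contradict~\eqref{eq:eps}.

The sides are therefore a singleton $\{w\}$ and a face $\{v_1,v_2,v_3\}$. For the rest of the proof, links are taken in $\Lambda$ and $\{i,j,k\}=\{1,2,3\}$. Put
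\[
 A_i=N(v_i)\cap V(E),\quad B_i=A_i\setminus(A_j\cup A_k),\quad
 E_i=\lk\{v_j,v_k\},\quad K=\lk\{v_1,v_2,v_3\}.
\]
Then $V(E_i)=V(K)\sqcup B_i\sqcup\{v_i\}$, and $B_i$ is the neighborhood of $v_i$ in $E_i$. Hence $B_i\ne\varnothing$, and $\gamma_{E_i}=\gamma_K$ when $|B_i|=1$. Equations~\eqref{eq:edges} and~\eqref{eq:decomp} give
\begin{gather}
 |A_1|+|A_2|+|A_3|=e(\Lambda)-e(E)-3=5+\varepsilon,\label{eq:sizes}\\
 \gamma_\Lambda=\gamma_E+t(\gamma_{E_1}+\gamma_{E_2}+\gamma_{E_3}-\gamma_K).\label{eq:threeside}
\end{gather}
We need two properties of these sets.
\begin{enumerate}
\item[(i)] No face of $E$ meets all of $A_1,A_2,A_3$.
\item[(ii)] Each $q\in B_i$ has a nonneighbor in $A_j\setminus A_k$.
\end{enumerate}
Property (i) follows from Lemma~\ref{lem:sides}(b). For (ii), take a facet of $\Lambda$ containing $\{q,v_j,v_k\}$, remove $v_j$, and pass to the other facet through the remaining face. The new vertex is adjacent to $v_j$, since $\Lambda$ is flag. It is adjacent to neither $q$ nor $v_k$, so it differs from $w$ and has the required properties.

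\emph{Case 1: the sets $A_i$ are pairwise disjoint.} Here $A_i=B_i$. By (ii), there are nonadjacent vertices $q\in A_j$ and $q'\in A_k$. If $A_i$ were a singleton, (ii) would make its element nonadjacent to both, contrary to (i). So~\eqref{eq:sizes} forces $|A_1|=|A_2|=|A_3|=2$ and $\varepsilon=1$.

By (ii), each of these six vertices has at most one neighbor in each of the other two sets. Given $q\in A_i$, choose a nonneighbor $q'\in A_j$. By (i), both vertices of $A_k$ have a neighbor in $\{q,q'\}$, so $q$ has exactly one neighbor in $A_k$. The edges between different sets thus form either a hexagon that visits the sets cyclically, or two disjoint triangles. Alternate vertices of the hexagon would violate (i). Hence $G(E)$ has two disjoint triangles.

Delete the vertices of degree one from $E$. The resulting sphere has $\gamma$-polynomial $1+3t+t^2$, so $n\ge11$, and its degrees lie in $\{2,3,4\}$ by~\eqref{eq:link}. Lemma~\ref{lem:counts} gives
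\[
 \sum_v(\deg v-2)=19-n\le8,\qquad Q=\tau+n-10\ge3.
\]
At least six vertices have degree at least three, and exactly $Q$ have degree four. The sum is therefore at least $9$, a contradiction.

\emph{Case 2: some vertex $o$ lies in two of the sets.} Say $o\in A_2\cap A_3$. By (i), no vertex lies in all three. Since each $B_i$ is nonempty, \eqref{eq:sizes} shows that $o$ is the only shared vertex and that $|B_1|+|B_2|+|B_3|=3+\varepsilon$. If $\varepsilon=0$, then~\eqref{eq:threeside} becomes $\gamma_\Lambda=\gamma_E+2t\gamma_K$. This makes $\gamma_3(\Lambda)$ even, contrary to~\eqref{eq:eps}.

So $\varepsilon=1$, one set $B_i$ has size two, and the other two are singletons. Then
\begin{equation}\label{eq:lastcase}
 0=\gamma_3(\Lambda)=\gamma_2(E_i)+\gamma_2(K).
\end{equation}
From $n(E)=n(E_i)+2=n(K)+5$ we obtain $\gamma_1(E_i)=3$ and $\gamma_1(K)=2$. In particular, $\gamma_2(K)\ge0$.

By (ii), each vertex of $B_1$ has a nonneighbor in $B_2$, and each vertex of $B_2$ has one in $B_1$. One of these sets is a singleton, so no edge runs between them. The same holds for $B_1$ and $B_3$. Property (i) now forces all edges between $B_2$ and $B_3$, and it also forces all edges between $o$ and $B_1$. These are $|B_2||B_3|+|B_1|=3$ edges of $G(E)$ that do not lie inside $V(K)\cup B_i$. The graph $G(E_i)$ has only two edges that do not lie inside this set, namely those at $v_i$. Thus $e(E)\ge e(E_i)+1$. By~\eqref{eq:edges}, this says that $\gamma_2(E_i)\ge\gamma_2(E)=1$, which contradicts~\eqref{eq:lastcase}.
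\end{proof}

\begin{lemma}\label{lem:three}
In a sphere with $d=6$ and $\gamma$-polynomial $p$, no vertex of degree three lies in a triangle.
\end{lemma}

\begin{proof}
Suppose that $v$ is such a vertex, and put $\Lambda=\lk v$. The set $N(v)$ is not a face, so Lemma~\ref{lem:decomp} gives
\[
 p=\gamma_\Lambda+t(\gamma_{E_1}+\gamma_{E_2}),\qquad \gamma_\Lambda=1+4t+gt^2,
\]
for equators $E_1,E_2$ of $\Lambda$. Put $b_i=\gamma_1(E_i)$. If $b_i=4$, then $\gamma_{E_i}=\gamma_\Lambda$, contrary to Lemma~\ref{lem:four}. Hence $b_1,b_2\le3$. Comparing cubic terms and using Lemma~\ref{lem:list}, we may assume that $\gamma_2(E_1)=1$ and $\gamma_2(E_2)=0$. Lemma~\ref{lem:root} gives $g\le4$, so $b_1+b_2=9-g\ge5$ and some $b_i$ equals $3$.

Whenever $b_i=3$, the equator $E_i$ is the link of a vertex $w_i$ of degree two in $\Lambda$. By~\eqref{eq:degtwo},
\[
 g=\gamma_2(E_i)+\gamma_1(E_i'),
\]
where $E_i'$ is the link in $\Lambda$ of the two neighbors of $w_i$. Here $d(E_i')=3$, so $\gamma_{E_i'}$ has degree at most one. For $i=1$ it differs from $\gamma_{E_1}$, which gives $\gamma_1(E_1')\le2$. For $i=2$ we have $\gamma_1(E_2')\le3$. In either case $g\le3$. It follows that $b_1=b_2=g=3$ and $\gamma_1(E_2')=3$.

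Thus $E_2$ is the suspension of $E_2'$. The five vertices of $\Lambda$ outside $E_2'$ are the two suspension vertices, $w_2$, and the two neighbors of $w_2$. None has a neighbor in $E_2'$, so $\Lambda$ is the join of $E_2'$ and a pentagon. The $\gamma$-polynomial of a vertex link in this join either equals $1+3t$ or is divisible by $1+t$. But the link of $w_1$ has $\gamma$-polynomial $1+3t+t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Suppose that $\gamma_\Delta=p$. After deleting the vertices of degree one, we may assume by Lemma~\ref{lem:two} that all degrees are at least three. We have $d\ge6$ and $n=2d+6$, and Lemma~\ref{lem:counts} gives
\[
 \sum_v(\deg v-3)=42-2n,\qquad \tau=Q+13-n.
\]
If $n\ge20$, the sum is at most $2$, so $Q\le3$ and $\tau<0$. Therefore
\begin{equation}\label{eq:global}
 d=6,\qquad n=18,\qquad e=30,\qquad \sum_v(\deg v-3)=6,\qquad \tau=Q-5.
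\end{equation}

For a vertex $v$, let $\tau_v$ count the triangles through $v$, and put $\xi_v=\sum_{w\in N(v)}(\deg w-3)$. Deleting $v$ and its neighbors leaves $30-3\deg v-\xi_v+\tau_v$ edges. Since $d(\lk v)=5$ and $\gamma_1(\lk v)=7-\deg v\ge0$, equation~\eqref{eq:edges} yields
\begin{equation}\label{eq:local}
 \gamma_2(\lk v)=\xi_v-\tau_v+
 \begin{cases}
 \phantom{-}2,&\deg v=3,\\
 -1,&\deg v=4,\\
 -3,&\deg v=5,\\
 -4,&\deg v\in\{6,7\}.
 \end{cases}
\end{equation}
For $\deg v\ge4$, the left side is nonnegative by Lemma~\ref{lem:list}. If $\deg v\ge6$, then~\eqref{eq:global} gives $\xi_v\le3$, so this case does not occur.

Let $m$ vertices have degree five. Then $6-2m$ have degree four, $Q=6+m$, and $\tau=m+1$. By Lemma~\ref{lem:three}, all triangles lie on these $6-m$ vertices. Three vertices cannot carry four triangles, and four vertices cannot carry exactly three. Hence $m\le1$.

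Suppose that $m=1$, and let $w$ have degree five. Only four other vertices have degree greater than three, so $w$ has a neighbor $v$ of degree three. Then $\gamma_2(\lk v)=2+\xi_v\ge4$, and~\eqref{eq:triangles} gives
\[
 \tau(\lk v)=Q(\lk v)+4\gamma_2(\lk v)-14\ge2.
\]
Both triangles of $G(\Delta)$ therefore avoid $w$. They lie on the four vertices of degree four and use five of the six possible edges there. Since $\tau_w=0$, at most two of those vertices are adjacent to $w$. Thus $\xi_w\le2$, and~\eqref{eq:local} gives $\gamma_2(\lk w)<0$, a contradiction.

So $m=0$. There is a unique triangle $v_1v_2v_3$, and there are three further vertices $w_1,w_2,w_3$ of degree four. The link of $v_i$ has no triangle, and $\gamma_2(\lk v_i)=\xi_{v_i}-2$. By~\eqref{eq:triangles},
\begin{equation}\label{eq:Qlink}
 Q(\lk v_i)=6-3\gamma_2(\lk v_i)=12-3\xi_{v_i}.
\end{equation}
The left side counts the vertices whose degree in $\lk v_i$ is one or four. The number of the first kind is even, and those of the second kind are among $w_1,w_2,w_3$.

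Suppose that $v_i$ is adjacent to no $w_j$. Then $Q(\lk v_i)=6$, so at least four vertices have degree one in the link. Each has at least two neighbors in $N(v_i)$. The number of edges from $N(v_i)$ to the link is $(4+4+3+3)-4-2=8$. Hence there are exactly four such vertices, and they receive all eight edges. Together with $v_i$ and $N(v_i)$, they form a set with no edge to the other nine vertices. Those nine vertices induce a sphere with $d=3$, since its double suspension is $\lk v_i$. Thus $\Delta$ is a join of two spheres with $d=3$. This gives $\gamma_3(\Delta)=0$, a contradiction.

Each $v_i$ is therefore adjacent to some $w_j$. No $w_j$ is adjacent to two of the $v_i$, because the triangle is unique. After relabeling, the edges between the two triples are exactly $v_1w_1,v_2w_2,v_3w_3$. Equation~\eqref{eq:Qlink} gives $Q(\lk v_1)=3$. In this link, $w_1$ is absent, while $w_2$ and $w_3$ have lost the neighbors $v_2$ and $v_3$. So the link has no vertex of degree four and exactly three of degree one. This is impossible, since vertices of degree one come in pairs.
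\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Each isolated element multiplies the support enumerator by $1+z$. Lemma~\ref{lem:crown} therefore gives $\Gamma_{P_n}=p$, which expands to~\eqref{eq:Hcrown}. The boundary of a flag simplicial polytope with this $h$-polynomial would contradict Theorem~\ref{thm:sphere}.
\end{proof}

Since $p(-1/3)<0<p(-1)$, the polynomial $p$ has three negative zeros. The enumerators~\eqref{eq:Hcrown} are thus real-rooted, so they have every property listed in the introduction except flag realizability. Theorem~\ref{thm:sphere} also agrees with a positive answer to the question of Nevo and Petersen. A graph on six vertices with exactly one triangle has at most $3+3+2=8$ edges, so $p$ is not the $f$-polynomial of a flag complex.

\section{Zeros for rooted trees}\label{sec:zeros}

By~\eqref{eq:gamma}, the zeros of $H_T$ other than $-1$ are the preimages of the zeros of $\Gamma_T$ under $z\mapsto z/(1+z)^2$. Real zeros of $\Gamma_T$ are negative and have real preimages. Nonreal zeros have nonreal preimages. The map is also open, so it suffices to prove each part of Theorem~\ref{thm:trees} for $\Gamma_T$.

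For positive integers $a,b,k,l$, construct a tree $T(a,b,k,l)$ as follows. Start with an antichain of size $k$ and adjoin $a$ maxima in succession. Take the disjoint union with $l$ two-element chains, and then adjoin $b$ more maxima. Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:family}
 \Gamma_{T(a,b,k,l)}(t)=[u^0]\,\bJ^b\Bigl(\bigl((1+u)^2+t\bigr)^l\,\bJ^a(1+u)^k\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
(a) The one-element tree has $\Gamma_T=1$. Otherwise, let the children of the root have $k_1,\ldots,k_r\ge0$ children. By Lemma~\ref{lem:transfer} and~\eqref{eq:star},
\[
 \Gamma_T(t)=\Bigl(1+\sum_{i=1}^rR_{k_i}(t)\Bigr)\prod_{i=1}^r(1+k_it),
 \qquad
 R_k(t)=\frac{t\bigl(k+1+\binom k2t\bigr)}{1+kt}.
\]
We have $R_0(t)=t$ and
\[
 R_k(t)=\frac{k-1}2\,t+\frac{k+3}2\cdot\frac t{1+kt}\qquad(k\ge1).
\]
Every $R_k$ thus has positive imaginary part on the upper half-plane. So the real polynomial $\Gamma_T$ has no nonreal zero.

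(b) The tree $T=T(1,2,25,7)$ has height three and $42$ elements. For a polynomial $\psi=\sum_j\psi_ju^j$, we have $[u^0]\bJ^2\psi=(1+t)\psi_0+2t\psi_1+t^2\psi_2$. Modulo $u^3$, the two factors in~\eqref{eq:family} are
\begin{align*}
 \bigl((1+u)^2+t\bigr)^7&\equiv(1+t)^5\bigl((1+t)^2+14(1+t)u+(91+7t)u^2\bigr),\\
 \bJ(1+u)^{25}&\equiv(1+25t)+(26+300t)u+(325+2300t)u^2.
\end{align*}
Hence $\Gamma_T=(1+t)^5q(t)$, where
\[
 q(t)=1+108t+2290t^2+11824t^3+9925t^4+2300t^5.
\]
If all zeros $t_i$ of $q$ were real, then $(q'^2-qq'')/q^2=\sum_i(t-t_i)^{-2}$ would be positive at every other real point. However,
\[
 q(-2)=-447,\qquad q'(-2)=-764,\qquad q''(-2)=-28908,
\]
and $764^2<447\cdot28908$.

(c) Let $\mathcal Z$ be the closure of the set of zeros of all $\Gamma_T$. Fix $a,b\ge1$ and $\rho>0$, put $l=\lceil\rho k\rceil$, and let $k\to\infty$. Substitute $u=v/k$ in~\eqref{eq:family}. If $L_v$ denotes the operator $L$ in the variable $v$, then
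\[
 \frac{\bJ}{kt}=L_v+\frac{1+v/k}{kt}.
\]
Put $y=2\rho/(1+t)$. Coefficientwise in $v$,
\[
 (1+v/k)^k\longrightarrow\exp(v),\qquad
 \frac{\bigl((1+v/k)^2+t\bigr)^l}{(1+t)^l}\longrightarrow\exp(yv).
\]
Only coefficients of degree at most $a+b$ contribute to~\eqref{eq:family}. Consequently,
\begin{equation}\label{eq:limit}
 \frac{\Gamma_{T(a,b,k,l)}(t)}{(kt)^{a+b}(1+t)^l}\longrightarrow
 [v^b]\bigl(\exp(yv)\,L_v^a\exp(v)\bigr)
 =\frac1{(a+b)!}\sum_{i=0}^b\binom{a+b}{i}y^i,
\end{equation}
locally uniformly on $\CC\setminus\{0,-1\}$.

Let $\zeta$ be a zero of the last sum, viewed as a polynomial in $y$. Then $\zeta\ne0$. Hurwitz's theorem gives $-1+2\rho/\zeta\in\mathcal Z$ whenever this number is nonzero. Since $\rho$ is arbitrary and $\mathcal Z$ is closed, $\mathcal Z$ contains the whole ray from $-1$ in the direction of $1/\zeta$.

As $a\to\infty$, the polynomial $\sum_{i=0}^b\binom{a+b}i(y/a)^i$ tends to $s_b(y)=\sum_{i=0}^by^i/i!$. Rescaling by $a$ preserves arguments, so $\mathcal Z$ also contains the corresponding ray for every zero of every $s_b$. By Szeg\H o's theorem~\cite{Sz}, each point of the curve
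\[
 \{y\in\CC:|y\exp(1-y)|=1,\ |y|\le1\}
\]
is an accumulation point of zeros of the polynomials $s_b(by)$. This closed curve surrounds the origin. The directions of the rays are therefore dense, and $\mathcal Z=\CC$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} C.~A. Athanasiadis and F.~Chapoton, \emph{Polytopes and posets associated to preorders}, arXiv:2605.26916.
\bibitem{Cha} F.~Chapoton, \emph{On posets and polytopes attached to arbors}, Math. Scand. \textbf{131} (2025), 401--449.
\bibitem{CN} M.~Chudnovsky and E.~Nevo, \emph{Induced equators in flag spheres}, J. Combin. Theory Ser. A \textbf{176} (2020), 105283.
\bibitem{DHLTW} Z.~Dai, Q.~Hou, Z.~Liu, W.~Thawinrak, and H.~Wang, \emph{Counting lattice points in Minkowski sums of cross polytopes}, arXiv:2608.16037.
\bibitem{Gal} \'S.~R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. \textbf{34} (2005), 269--284.
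\bibitem{LN} J.-P. Labb\'e and E.~Nevo, \emph{Bounds for entries of $\gamma$-vectors of flag homology spheres}, SIAM J. Discrete Math. \textbf{31} (2017), 2064--2078.
\bibitem{NP} E.~Nevo and T.~K. Petersen, \emph{On $\gamma$-vectors satisfying the Kruskal--Katona inequalities}, Discrete Comput. Geom. \textbf{45} (2011), 503--521.
\bibitem{SS} A.~D. Scott and A.~D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.
\bibitem{Sz} G.~Szeg\H o, \emph{\"Uber eine Eigenschaft der Exponentialreihe}, Sitzungsber. Berl. Math. Ges. \textbf{23} (1924), 50--64.
\bibitem{Tha} W.~Thawinrak, \emph{On support enumerators of polymatroids}, arXiv:2611.35499.
\bibitem{Zh} Y.~Zhong, \emph{Support enumerators of two-row grids and comb posets}, arXiv:2611.11259.
\bibitem{ZhGamma} Y.~Zhong, \emph{Gamma-positivity of support enumerators of preorders}, arXiv:2611.16858.
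\end{thebibliography}

\end{document}
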